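# Orthonormal Meyer and Daubechies wavelets on metric measure spaces, manifolds and directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a doubling space, a heat kernel upper bound implies the existence of an orthonormal wavelet basis that is exactly band-limited and decays sub-exponentially. The generator need not be self-adjoint. On closed manifolds the frequency bands can have ratio 1+ε, which solves Ul'yanov's problem on Schauder bases of optimal degree for every closed manifold. We also construct orthonormal Hölder wavelets with bounded support on every space of homogeneous type, answering a question of Auscher and Hytönen.

## 1. Results

Let $(X,d,\mu)$ be a metric space with a Borel measure, and put $V(x,r)=\mu(B(x,r))$. We assume doubling: $0<V(x,sr)\le Cs^DV(x,r)<\infty$ for $s\ge1$.

### What was known

Euclidean space has two model orthonormal wavelet bases. Meyer's is band-limited and rapidly decreasing. Daubechies' is regular and compactly supported. To my knowledge, the best results on general spaces were the following.

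* **Band-limited systems.** The diffusion wavelets of Coifman and Maggioni [CM] are band-limited up to a prescribed precision. Exactly band-limited localized systems exist on spheres [NPW], homogeneous manifolds [GP] and general spaces with heat kernel bounds [MM, CKP, KP]. All of these are redundant frames.
* **Directed graphs.** Mhaskar [M] proposed using the singular values of a non-self-adjoint operator as frequencies. He obtained a Littlewood–Paley decomposition by *assuming* Gaussian bounds for the positive factor of the polar decomposition, rather than for the directed diffusion itself.
* **Orthonormal bases.** Auscher and Hytönen [AH] built Hölder wavelets with exponential tails. Hytönen and Tapiola [HT] reached every exponent below 1. These wavelets are not band-limited. Bounded support is posed as an open problem in [AH, §1] and [HT, Open problem 6.14(4)].
* **Optimal degree.** Ul'yanov asked how slowly the degrees can grow in a polynomial Schauder basis of the continuous functions. On the circle the answer is $1+\varepsilon$ times the dimension count (Privalov [Pr]), even for orthonormal bases (Lorentz and Sahakian [LS]). The same holds on the interval [KPS, Sk, PS]. I know of no such result even for the sphere $S^2$.

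### What is new

Fix $0<\theta<1$. Let $A\ge0$ be self-adjoint on $L^2(X)$. Put $F_\lambda=1_{[0,\lambda]}(A)$ and $\Pi_\lambda=\operatorname{Ran}F_\lambda$.

A family $(\psi_i)$ is *localized at scale $r$* if it has centres $x_i$, at most $C$ in each ball of radius $r$ (counted with multiplicity), and
$$|\psi_i(x)|\le C\,V(x_i,r)^{-1/2}\exp\big(-c\,(d(x,x_i)/r)^\theta\big).$$
A *Meyer system of ratio $\kappa$* is a sequence of closed subspaces
$$\Pi_{\kappa^j}\subset\mathcal V_j\subset\Pi_{\kappa^{j+1}}$$
such that $\mathcal V_j$ and $\mathcal W_j=\mathcal V_{j+1}\ominus\mathcal V_j$ have orthonormal bases localized at scale $\kappa^{-j}$, uniformly in $j$. The basis functions of $\mathcal W_j$ are the *wavelets*. Their spectrum lies in $(\kappa^j,\kappa^{j+2}]$, and $L^2=\mathcal V_{j_0}\oplus\bigoplus_{j\ge j_0}\mathcal W_j$.

We use two hypotheses. The first is the usual localized kernel estimate. The second excludes local spectral gaps.

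**(K)** For each $\tau>1$ there is a function $1_{[0,1]}\le h_\tau\le1_{[0,\tau]}$ such that, for all $r>0$,
$$|h_\tau(rA)(x,y)|\le C_\tau V(x,r)^{-1}\exp\big(-c_\tau(d(x,y)/r)^\theta\big).$$

**(G)** For each $\tau>1$ there are $R,c,\lambda_0>0$ such that $\|(F_{\tau\lambda}-F_\lambda)1_{B(x,R/\lambda)}\|\ge c$ for all $x$ and all $\lambda\ge\lambda_0$.

**Theorem A.** *Assume* (K).

*(a) For some $\kappa>1$ there is a Meyer system indexed by all $j\in\mathbb Z$.*

*(b) If* (G) *also holds, then for every $\kappa>1$ there is a Meyer system indexed by $j\ge j_0(\kappa)$.*

*The constants depend only on $\kappa$ and those in the hypotheses. The bases are real if $A$ is real.*

**Theorem B.** *Let $-L$ generate a strongly continuous semigroup on $L^2(X)$, not necessarily self-adjoint. Suppose that for some $m>0$ and all $t>0$,*
$$|e^{-tL}(x,y)|\le C\,V(x,\rho_t)^{-1}e^{-c\,d(x,y)/\rho_t},\qquad \rho_t=t^{1/m}.\tag{1}$$
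*If $X$ is a graph with its undirected path metric and $L$ is bounded, one may instead take $\rho_t=\max(1,t^{1/m})$.*

*Then $A=|L|^{1/m}$ satisfies* (K), *and so has a Meyer system. Moreover, if $L=U|L|$ is the polar decomposition, then $U$ maps the wavelets to an orthonormal system with the same localization, and with the same frequency bands for $|L^*|^{1/m}$.*

Bound (1) follows from a Gaussian upper bound. It holds for real non-symmetric uniformly elliptic divergence-form operators [Ar]. It also holds for centred finite-range walks on groups of polynomial growth, by averaging the bounds of [Al] over a Poisson time.

**Theorem C.** *Let $X$ be one of the following:*

* *a closed Riemannian manifold, with real orthonormal Laplace eigenfunctions $\phi_1,\phi_2,\dots$ ordered by eigenvalue;*
* *the ball or simplex with a classical Jacobi weight, with orthonormal polynomials $\phi_1,\phi_2,\dots$ ordered by degree.*

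*For every $\varepsilon>0$, the space $C(X)$ has an orthonormal Schauder basis $(p_n)$ with*
$$p_n\in\operatorname{span}\{\phi_k:|k-n|\le\varepsilon n\}.$$
*On closed manifolds this is optimal: any Schauder basis of $C(X)$ with $p_1,\dots,p_n\in\operatorname{span}\{\phi_k:k\le\nu_n\}$ for all $n$ has $\liminf\nu_n/n>1$.*

**Theorem D.** *Assume only doubling, and let $0<\eta<1$. There are $\kappa>1$ and a real orthonormal basis $(\psi_{j,i})$, $j\in\mathbb Z$, of $L^2(X)$ (of the mean-zero subspace if $\mu(X)<\infty$) such that, with $r=\kappa^{-j}$,*
$$\operatorname{supp}\psi_{j,i}\subset B(x_{j,i},Cr),\qquad \int\psi_{j,i}\,d\mu=0,$$
$$\|\psi_{j,i}\|_\infty+r^\eta\sup_{x\ne y}\frac{|\psi_{j,i}(x)-\psi_{j,i}(y)|}{d(x,y)^\eta}\le C\,V(x_{j,i},r)^{-1/2}.$$

A power of any quasi-metric is comparable to a metric [MS]. So Theorem D holds, for some $\eta>0$, on every space of homogeneous type.

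**Sharpness of Theorem A.** A system as in (a) gives $F_\lambda(x,x)\le C/V(x,1/\lambda)$. For the Laplacian of a complete doubling manifold, this implies the Gaussian upper bound [Si]. There, the Gaussian upper bound is therefore *equivalent* to the existence of a Meyer system.

Also, $\kappa$ cannot be prescribed in (a). The Landau Hamiltonian satisfies (1), but for $\kappa$ near 1 its lowest eigenspace would be some $\mathcal V_j$. That eigenspace has no localized orthonormal basis [LT].

**Method.** We place a space with a localized orthonormal basis between two given spaces, so that nesting is automatic. This idea comes from the one-dimensional intertwining construction of Donovan, Geronimo and Hardin [DGH]. Our main tool is a sparse supply of spare orthonormal functions, called a *reservoir*, which absorbs the defects along the boundaries of a coarse partition. Its use is modelled on Halmos's dilation of a contraction and on cancellation for vector bundles of large rank.

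## 2. Local operators and cancellation

We treat one scale $r$ at a time, and replace $d,A$ by $d/r,rA$ so that $r=1$. The word "bounded" and the constants $C,c$ always mean *independent of position and of the original scale*. They may depend on parameters already fixed. Projections are orthogonal unless stated otherwise.

A *set of sites* is a countable set $I$ with positions $x_i\in X$, boundedly many in each unit ball. Write $e_i$ for the standard basis of $\ell^2(I)$. Functions on $X$ act by multiplication on $L^2(X)$ and on $\ell^2(I)$. A bounded operator $T$ between such spaces is:

* *local* if $\|1_ET1_{E'}\|\le C\exp(-c\,d(E,E')^\theta)$ for all Borel sets $E,E'$;
* of *finite range* if $1_ET1_{E'}=0$ whenever $d(E,E')>C$;
* a *block operator* if $T=\sum_Q1_QT1_Q$ with terms of bounded rank, where the sets $Q$ are disjoint, have bounded diameter, and boundedly many meet each unit ball.

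By Schur's test, the operators $h_\tau(A/\lambda)$ in (K) are local, uniformly for $\lambda\ge c$. Given a countable Borel partition $\{Q\}$ of $X$, write $T^\Delta=\sum_Q1_QT1_Q$.

**Lemma 1.** *The following hold, also when $\theta=1$.*

*(a) $T$ is local if and only if $\|e^{zf}Te^{-zf}\|\le C$ for all complex $|z|\le c$ and all bounded real $f$ with $|f(x)-f(y)|\le d(x,y)^\theta$. Hence sums, products and adjoints of local operators are local.*

*(b) If $T$ is local and $\|1_BT1_{B'}\|\le\varepsilon$ for all unit balls $B,B'$, then $\|T\|\le C\sqrt\varepsilon$. Here $C$ depends only on the locality and doubling constants.*

*(c) Let $T$ be local and self-adjoint. If $T\ge c$, then $T^{-1}$ and $T^{-1/2}$ are local. If $T$ is within $1/4$ of a projection, then $1_{(1/2,\infty)}(T)$ is local.*

*(d) Let $T$ be local, and suppose each ball $B(x,w)$ with $x\in\Omega$ lies in one piece of the partition. Then $\|(T-T^\Delta)1_\Omega\|\le Ce^{-cw^\theta}$, with constants independent of the partition.*

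*Proof.* Take a maximal 1-separated set $(z_k)$ and partition $X$ into cells $X_k\subset B(z_k,1)$. Doubling gives $\sup_k\sum_l\exp(-c\,d(z_k,z_l)^\theta)\le C$.

Schur's test on the blocks $1_{X_k}T1_{X_l}$ gives the forward implication in (a). For the converse take $f=\min(d(\cdot,E'),d(E,E'))^\theta$. For (b), apply Schur's test to the geometric mean of the two bounds on each block.

Part (c) is the Combes–Thomas argument. Schwarz's lemma gives $\|e^{zf}Te^{-zf}-T\|\le C|z|$. By a Neumann series and (a), $(\zeta-T)^{-1}$ is local, uniformly for $\zeta$ at distance at least $c$ from the spectrum. Now use Cauchy's formula.

For (d), note that $T^\Delta$ has the same locality constants as $T$. We may assume $w>2$. A unit ball meeting $\Omega$ lies in one piece, at distance at least $w-2$ from its complement. Apply (b). ∎

A subspace, or its projection, is *free* if it is the range of a local isometry defined on some $\ell^2(I)$. It is *strictly free* if the isometry has finite range. An orthogonal sum of two free spaces is free. So is the image of a free space under a local operator that is isometric on it. The same holds for strictly free spaces and finite-range operators.

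**Lemma 2.** *(a) If $Y$ is local on $\ell^2(I)$ and $\|Yv\|\ge c\|v\|$, then its range is free.*

*(b) A local projection $P'$ within $1/2$ of a free projection $P$ is free.*

*(c) A block projection is strictly free. A local projection within $1/4$ of a self-adjoint block operator $T$ is free.*

*Proof.* (a) Use $Y(Y^*Y)^{-1/2}$.

(b) $P'$ maps $\operatorname{Ran}P$ onto $\operatorname{Ran}P'$ with $\|P'v\|\ge\|v\|/2$. Apply (a).

(c) For the first claim, choose an orthonormal basis in each block. For the second, $1_{(1/2,\infty)}(T)$ is a block projection within $1/4$ of $T$. Apply (b). ∎

**Lemma 3 (thin boundaries).** *Let $I,N$ be sets of sites, with every site of $I$ at bounded distance from $N$. Let $w\ge1$. Then there are:*

* *a Borel partition of $X$ into pieces of bounded diameter, boundedly many meeting each unit ball;*
* *a set $\Gamma\subset I$ such that $B(x_i,w)$ lies in one piece whenever $i\notin\Gamma$;*
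* *an injection $\iota:\Gamma\times\{1,2\}\to N$ that moves sites a bounded distance.*

*Proof.* Put $\ell=2nw$ with $n$ a large integer, and let $z_1,z_2,\dots$ be a maximal $\ell$-separated set. Let $N_k$ be the set of sites of $N$ in $B(z_k,3\ell)$. There are constants $C_1,C_2$, independent of large $\ell$, such that $B(z_k,2\ell)$ contains at most $C_1\#N_k$ sites of $I$, and each site lies in at most $C_2$ of the sets $N_k$. Take $n\ge2C_1C_2$.

The $n$ shells
$$\{\rho-w\le d(\cdot,z_k)<\rho+w\},\qquad \rho=\ell+w,\ \ell+3w,\ \dots,\ 2\ell-w,$$
are disjoint. So for one of them, of radius $\rho_k$, the set $\Gamma_k$ of sites of $I$ that it contains has $\#\Gamma_k\le\#N_k/(2C_2)$. Put
$$Q_k=B(z_k,\rho_k)\setminus\bigcup_{l<k}B(z_l,\rho_l),\qquad\Gamma=\bigcup_k\Gamma_k.$$
If $i\notin\Gamma$, then $B(x_i,w)$ is inside or disjoint from each $B(z_k,\rho_k)$, so it lies in one piece.

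For each $i\in\Gamma$ choose $k(i)$ with $i\in\Gamma_{k(i)}$. Allow $(i,1)$ and $(i,2)$ to be matched to any element of $N_{k(i)}$. A finite subset of $\Gamma\times\{1,2\}$ involving the indices $k\in\mathcal K$ has size at most
$$2\sum_{\mathcal K}\#\Gamma_k\le C_2^{-1}\sum_{\mathcal K}\#N_k\le\#\bigcup_{\mathcal K}N_k.$$
Hall's marriage theorem for families of finite sets gives $\iota$. ∎

**Lemma 4 (cancellation).** *Let $\mathcal V\subset\mathcal V'$ be the ranges of local isometries $\Phi,\Phi'$ on $\ell^2(I),\ell^2(I')$, and put $\mathcal W=\mathcal V'\ominus\mathcal V$. Suppose there is a local isometry $J:\ell^2(N)\to\mathcal W$, with every site of $I$ at bounded distance from $N$. Then $\mathcal W$ is free. If $\Phi,\Phi',J$ have finite range, it is strictly free.*

*Proof.* Let $\Psi=(\Phi,J)$, an isometry on $\ell^2(I\sqcup N)$. Then $Y=\Phi'^*\Psi$ is a local isometry into $\ell^2(I')$. Apply Lemma 3 to the pair $I\sqcup N$, $N$, and let $\chi$ be the indicator of the sites outside $\Gamma$.

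For large $w$, Lemma 1(d) gives $\|(Y-Y^\Delta)\chi\|\le1/8$. So the projection $1-Y\chi Y^*$ is within $1/4$ of the block operator $1-Y^\Delta\chi (Y^\Delta)^*$, and is free. In the finite-range case the two operators are equal for large $w$, so the projection is strictly free.

Put $\mathcal W^\circ=\mathcal W\ominus\operatorname{Ran}J$, with projection $P^\circ=\Phi'\Phi'^*-\Psi\Psi^*$. Applying $\Phi'$ to the range of $1-Y\chi Y^*$ shows that $\mathcal W^\circ\oplus\Psi\ell^2(\Gamma)$ is free.

Restrict $\iota$ to one copy of $\Gamma$ and regard it as an isometry $\ell^2(\Gamma)\to\ell^2(N)$. The operator $P^\circ+J\iota1_\Gamma\Psi^*$ maps the free space just found isometrically onto $\mathcal W^\circ\oplus J\ell^2(\iota\Gamma)$. Adding the free space $J\ell^2(N\setminus\iota\Gamma)$ gives $\mathcal W$. All these steps preserve finite range. ∎

## 3. Proof of Theorem A

It suffices to make $\mathcal V_j$ and $\mathcal W_j$ free at scale $\kappa^{-j}$. Indeed, let $\psi=\Phi e_i$, where $\Phi$ is a local isometry into $\Pi_\beta$ and $\beta\ge1$ is bounded. Then $\|1_E\psi\|_2\le C\exp(-c\,d(E,x_i)^\theta)$, and $\psi=h_2(A/\beta)\psi$. Split this integral at $d(x,y)=d(x,x_i)/2$. Cauchy–Schwarz, (K) and doubling give the required pointwise bound.

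Every construction below can be carried out over the reals when $A$ is real.

**Lemma 5 (making band limits exact).** *Let $1\le\alpha\le\beta$, $\tau>1$ and $\varepsilon\le1/16$. Let $T$ be a local projection with $\|(1-T)F_\alpha\|\le\varepsilon$ and $\|(1-F_\beta)T\|\le\varepsilon$. Then there is a local projection $P$ with*
$$F_{\alpha/\tau}\le P\le F_{\tau\beta},\qquad\|P-T\|\le8\varepsilon.$$

*Proof.* Put $l=h_\tau(\tau A/\alpha)$, $g=h_\tau(A/\beta)$ and
$$T'=g\big[1-(1-l)(1-T)(1-l)\big]g.$$
Since $\|(1-T)l\|\le\varepsilon$ and $\|(1-g)T\|\le\varepsilon$, we have $\|T'-T\|\le4\varepsilon$. The operator $T'$ is local and self-adjoint. It is the identity on $\Pi_{\alpha/\tau}$ and vanishes on $\Pi_{\tau\beta}^\perp$. Take $P=1_{(1/2,\infty)}(T')$. ∎

### Part (a)

We use Christ's cubes [Ch, Theorem 11]. For some $\delta\in(0,1)$ these are nested partitions of $X$, up to null sets, indexed by $k\in\mathbb Z$. A cube $Q$ of side $\delta^k$ has diameter at most $C\delta^k$ and contains a ball of radius $c\delta^k$. For some $\gamma>0$ and all $t>0$,
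$$\mu\{x\in Q:d(x,Q^c)\le t\delta^k\}\le Ct^\gamma\mu(Q).\tag{2}$$

Rescale one generation to side 1, and put $a=h_2(A/2)$. For $\sigma>0$ define
$$T_Q=1_{(\sigma,\infty)}(1_Qa1_Q),\qquad T=\sum_QT_Q.$$
By (K), $1_Qa1_Q$ has bounded Hilbert–Schmidt norm. So $\operatorname{rank}T_Q\le C\sigma^{-2}$, and $T$ is a block projection. Its locality constants do not depend on $\sigma$.

Since $a^2\le a$, we have $\|(1_Q-T_Q)a\|^2\le\sigma$. By Lemma 1(b) we can fix $\sigma$ so that
$$\|(1-T)F_2\|\le\|(1-T)a\|\le1/64.$$

Next put $b=h_2(A/K)$ with $K\ge4$. Each unit vector in $\operatorname{Ran}T_Q$ has the form $1_Qu$, where $u=av$, $v\in L^2(Q)$ and $\|v\|_2\le1/\sigma$. By (K), $\|u\|_\infty\le C\sigma^{-1}\mu(Q)^{-1/2}$. Since $bu=u$,
$$(1-b)1_Qu=1_Qb1_{Q^c}u-1_{Q^c}b1_Qu.$$
This function is bounded by $C\|u\|_\infty$. By (K) and (2), its $L^1$ norm is at most
$$2\|u\|_\infty\int_Q\int_{Q^c}|b(x,y)|\,d\mu\,d\mu\le CK^{-\gamma}\mu(Q)\|u\|_\infty.$$
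Thus $\|(1-b)T_Q\|\le C\sigma^{-1}K^{-\gamma/2}$. The locality constants of $(1-b)T$ do not depend on $K$. By Lemma 1(b) we can fix $K$ so that
$$\|(1-F_{2K})T\|\le\|(1-b)T\|\le1/64.$$
Lemma 5 now gives a local projection $P$ with $F_1\le P\le F_{4K}$ and $\|P-T\|\le1/8$.

Choose $\kappa=\delta^{-n}\ge4K$, and do this at every scale $\kappa^{-j}$. We obtain $T_j$ and $P_j$ with $F_{\kappa^j}\le P_j\le F_{\kappa^{j+1}}$. Because the cubes are nested, $T_{j+1}-T_j$ is a block operator. It is within $1/4$ of the projection $P_{j+1}-P_j$. By Lemma 2(c), both $P_j$ and $P_{j+1}-P_j$ are free. ∎

### Part (b)

Assume (G). In the next two lemmas, the original scale is small enough for (G) to apply.

**Lemma 6 (reservoir).** *For $1\le\alpha<\beta$ there is a local isometry $J:\ell^2(N)\to\Pi_\beta\ominus\Pi_\alpha$, with every point of $X$ at bounded distance from $N$.*

*Proof.* Let $s^3=\beta/\alpha$ and $\varphi=h_s(A/(s^2\alpha))-h_s(A/\alpha)$. This operator is local, has range in $\Pi_\beta\ominus\Pi_\alpha$, and is the identity on $\Pi_{s^2\alpha}\ominus\Pi_{s\alpha}$. By (G), each ball $B(x,R)$ supports a unit vector $u_x$ with $\|\varphi u_x\|\ge c_0>0$.

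Let $N$ be a maximal $\ell$-separated set. The Gram matrix of $(\varphi u_x)_{x\in N}$ has diagonal entries at least $c_0^2$. By locality, its off-diagonal absolute row sums are at most $c_0^2/2$ once $\ell$ is large. Apply Lemma 2(a) to $e_x\mapsto\varphi u_x$. ∎

**Lemma 7 (narrow cut).** *For every $\tau>1$ there is a free projection $P$ with $F_1\le P\le F_{\tau^4}$.*

*Proof.* Part (a) gives a local isometry $\Phi$ on some $\ell^2(I)$ whose range contains $\Pi_{\tau^2}$. Put $b=\Phi^*h_\tau(A/\tau)\Phi$. Then $0\le b\le1$, and $\Phi b=h_\tau(A/\tau)\Phi$ has range in $\Pi_{\tau^2}$.

Take a reservoir $J:\ell^2(N)\to\Pi_{\tau^3}\ominus\Pi_{\tau^2}$, and let $\varepsilon=1/32$. Apply Lemma 3 to $I,N$, with $w$ so large that
$$\|(b-b^\Delta)\xi\|\le\varepsilon\|\xi\|\quad\text{whenever }\xi|_\Gamma=0.\tag{3}$$

*Splitting the space.* Let $M_+$ and $M_-$ be the spectral subspaces of $b^\Delta$ for $[1/2,1]$ and $[0,1/2)$. Define
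$$H_+=\{b^\Delta\xi:\xi\in M_+,\ \xi|_\Gamma=0\},\qquad H_-=\{(1-b^\Delta)\xi:\xi\in M_-,\ \xi|_\Gamma=0\}.$$
These spaces are orthogonal, since $H_\pm\subset M_\pm$. Let $H_0=(H_+\oplus H_-)^\perp$. The corresponding projections $\pi_+,\pi_-,\pi_0$ are block operators.

A unit vector of $H_\pm$ comes from some $\xi$ with $\|\xi\|\le2$. Pairing it with $v$ and using (3) gives
$$\|\pi_+v\|\le2\|bv\|+2\varepsilon\|v\|,\qquad\|\pi_-v\|\le2\|(1-b)v\|+2\varepsilon\|v\|.\tag{4}$$

*Moving $H_0$ into the reservoir.* In each piece of the partition, the dimension of $H_0$ is at most twice the number of sites of $\Gamma$ in that piece. Use $\iota$ to send orthonormal bases of these blocks to distinct standard basis vectors of $\ell^2(N)$. This defines a finite-range operator $Z:\ell^2(I)\to\ell^2(N)$ with $Z^*Z=\pi_0$. Put
$$Y=\Phi b+JZ(1-b).$$
The two terms have orthogonal ranges in $\Pi_{\tau^3}$. Hence
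$$\|Yv\|^2=\|bv\|^2+\|\pi_0(1-b)v\|^2\le\|v\|^2.$$
For $v\in H_+\oplus H_0$, (4) gives
$$\|v\|\le\|\pi_+v\|+\|bv\|+\|\pi_0(1-b)v\|\le4\|Yv\|+2\varepsilon\|v\|.$$
By Lemma 2(a) and (c), the projection $T$ onto $Y(H_+\oplus H_0)$ is free. Also $T\le F_{\tau^3}$.

*Low frequencies are retained.* Let $u\in\Pi_\tau$ be a unit vector and $v=\Phi^*u$. Then $bv=v$, so $Yv=u$, and (4) gives $\|\pi_-v\|\le2\varepsilon$. Therefore $\|u-Y(v-\pi_-v)\|\le2\varepsilon$, which shows $\|(1-T)F_\tau\|\le2\varepsilon$.

Lemma 5 gives a local projection $P$ with $F_1\le P\le F_{\tau^4}$ and $\|P-T\|\le1/2$. It is free by Lemma 2(b). ∎

To finish, put $\tau=\kappa^{1/5}$. For large $j$, Lemma 7 gives free spaces $\Pi_{\kappa^j}\subset\mathcal V_j\subset\Pi_{\tau^4\kappa^j}$. Then $\mathcal W_j$ contains $\Pi_{\tau^5\kappa^j}\ominus\Pi_{\tau^4\kappa^j}$, and so contains a reservoir by Lemma 6. Lemma 4 shows that $\mathcal W_j$ is free. ∎

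## 4. Proof of Theorem B

In the graph case, if $r<\min(1,\|A\|^{-1})$, then $h_\tau(rA)=1$. So (K) is trivial at that scale, and there are no wavelets there. We exclude these scales. After replacing $d,L$ by $d/r,r^mL$, we then have (1) with $t^{1/m}\le\rho_t\le C$ for $0<t\le1$.

**Step 1: resolvents.** Let $\mathcal Y$ be the space with norm $\|V(\cdot,1)^{1/2}u\|_\infty$. By a *conjugate* of $T$ we mean $e^{zf}Te^{-zf}$, where $|z|\le c$ is small and $f$ is bounded and real with $|f(x)-f(y)|\le1+d(x,y)$.

For $t\le1$, the conjugates of $e^{-tL}$ and $e^{-tL^*}$ still satisfy (1). They are therefore bounded on $L^2$ and on $\mathcal Y$, and have norm at most $Ct^{-D/2m}$ from $L^2$ to $\mathcal Y$. By the semigroup law, for a large $\omega$ and all $t>0$, these norms are at most $Ce^{(\omega-1)t}$ and $Ce^{(\omega-1)t}(1+t^{-D/2m})$ respectively.

It follows that
$$R=(\omega+L)^{-1}=\int_0^\infty e^{-\omega t}e^{-tL}\,dt$$
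is local with exponent 1. Fix an integer $n>D/2m$. Every product of $n$ factors from $\{R,R^*\}$ has conjugates bounded from $L^2$ to $\mathcal Y$. To see this, write the product as an $n$-fold integral and use the $L^2\to\mathcal Y$ bound on the factor with the largest time. The function $e^{-\sum t_i}(1+(\max t_i)^{-D/2m})$ is integrable on $(0,\infty)^n$.

**Step 2: passing to singular values.** Put $S=(1+L^*L)^{-1}$ and
$$G=R^*R+(1-\omega R)^*(1-\omega R)\ge(1+\omega^2)^{-1}.$$
Since $LR=1-\omega R$, we have
$$\langle Rv,Rv'\rangle+\langle LRv,LRv'\rangle=\langle Gv,v'\rangle.$$
For $v=G^{-1}R^*u$ the right side is $\langle u,Rv'\rangle$. As $Rv'$ ranges over the domain of $L$, this says that $Rv=Su$. Hence
$$S=RG^{-1}R^*,\qquad LS=(1-\omega R)G^{-1}R^*.$$
By Lemma 1, both operators are local with exponent 1.

**Step 3: filters.** Let $\mathcal G$ be the class of $g\in C_c^\infty(0,\infty)$ with $\|g^{(k)}\|_\infty\le C_g^{k+1}k!^{1/\theta}$. This Gevrey class contains cutoff functions and is stable under multiplication by functions analytic near the support. Its members satisfy $|\hat g(\xi)|\le Ce^{-c|\xi|^\theta}$.

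Conjugating the exponential series gives
$$\|1_Ee^{i\xi S}1_{E'}\|\le\min\big(1,e^{C|\xi|-c\,d(E,E')}\big).$$
By Fourier inversion, $g(S)$ is local with exponent $\theta$. So is $Lg(S)=(LS)g_0(S)$, where $g_0(y)=g(y)/y$. With $g_1(y)=(1/y-1)g(y)$ we have
$$g(S)=R\big(\omega g(S)+Lg(S)\big),\qquad Lg(S)=R^*\big(\omega Lg(S)+g_1(S)\big).$$
Iterate these identities $n$ times. Each of $g(S)$ and $Lg(S)$ becomes a finite sum of terms, each a product of $n$ resolvents with a local operator on its right. By Step 1, their conjugates are bounded from $L^2$ to $\mathcal Y$ for the functions $f$ of Lemma 1(a).

**Step 4: kernels.** Let $Z$ be $g(S)$ or $Lg(S)$. Choose a real $\tilde g\in\mathcal G$ equal to 1 on $\operatorname{supp}g$. For small real $z>0$,
$$e^{zf}Ze^{-zf}=(e^{zf}Ze^{-zf})\,(e^{-zf}\tilde g(S)e^{zf})^*.$$
By Step 3, this operator has a kernel bounded by $C(V(x,1)V(y,1))^{-1/2}$. Take $f=\min(k,d(\cdot,y_0)^\theta)$, with $k\in\mathbb N$ and $y_0$ in a countable 1-dense set. Doubling then gives
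$$|Z(x,y)|\le C\,V(x,1)^{-1}e^{-c\,d(x,y)^\theta}.\tag{5}$$

Choose $0\le g\le1$ equal to 1 on $[1/2,1]$ and to 0 below $(1+\tau^{2m})^{-1}$. Then (5) is (K) for $h_\tau(s)=g((1+s^{2m})^{-1})$.

Finally, $U$ is unitary from $(\ker L)^\perp$ onto $(\ker L^*)^\perp$ and intertwines $|L|$ with $|L^*|$. On $\mathcal W_j$, rescaled, it equals $Lg(S)$, where $g\in\mathcal G$ agrees with $(1/y-1)^{-1/2}$ on $[(1+\kappa^{4m})^{-1},1/2]$. By (5) it preserves localization. ∎

## 5. Proof of Theorem C

Let $q=\dim X$. In each case $L=A^2$ is a weighted Laplacian $-w^{-1}\operatorname{div}(w\nabla)$. On a closed manifold $w=1$. The ball and simplex are identified with a hemisphere and an orthant of a sphere, with $w$ a product of powers of coordinates. The eigenspaces are then the spaces of orthogonal polynomials.

Doubling and Gaussian bounds are classical on closed manifolds, and are proved for the other cases in [KPX]. So (K) holds by Theorem B. In all cases $\mathcal N(\lambda)=\dim\Pi_\lambda\sim c\lambda^q$.

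**Verification of (G).** Every small ball of radius $R/\lambda$ contains an interior ball of radius $cR/\lambda$ on which $|\nabla\log w|\le C\lambda/R$. In normal coordinates $y$ at its centre, put $u=\chi(\lambda y/(cR))e^{i\lambda y_1}$, with $\chi$ a fixed bump function. For fixed $R\ge1$, differentiation gives
$$\|(L-\lambda^2)u\|_2\le(C/R+o(1))\lambda^2\|u\|_2\qquad(\lambda\to\infty),$$
uniformly in the ball. For large $R$ and $\lambda$, at least half the spectral mass of $u$ for $A$ therefore lies in $(\lambda/\sqrt\tau,\lambda\sqrt\tau]$. This proves (G).

**The basis.** Apply Theorem A(b) with $\kappa^{2q}<1+\varepsilon$. Take $j_0$ so large that $\mathcal N(\kappa^{j+2})\le(1+\varepsilon)\mathcal N(\kappa^j)$ for $j\ge j_0$. List, in this order:

1. the functions $\phi_k$ in $\Pi_{\kappa^{j_0}}$;
2. any orthonormal basis of $\mathcal V_{j_0}\ominus\Pi_{\kappa^{j_0}}$;
3. the wavelets, level by level.

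In the last two groups, the index $n$ of a function and the indices $k$ in its expansion all lie in one interval $(\mathcal N(\kappa^j),\mathcal N(\kappa^{j+2})]$. So $|k-n|\le\varepsilon n$.

Every localized family satisfies
$$\sup_x\int\sum_i|\psi_i(x)\psi_i(y)|\,d\mu(y)\le C.$$
All but finitely many partial sum operators consist of the projection onto some $\mathcal V_j$ plus part of the next wavelet level. They are therefore uniformly bounded on $C(X)$. They eventually fix each $\phi_k$, and these span a dense subspace. With orthonormality, this shows that $(p_n)$ is a Schauder basis.

**Optimality.** We adapt the classical Faber–Fejér argument. For $g\in C_c^\infty(0,\infty)$, the operator $g(A/\lambda)$ is a smoothing semiclassical pseudodifferential operator with principal symbol $g(|\xi|)$ [Z, Chapter 14]. So it is uniformly bounded on $C(X)$, and as $\lambda\to\infty$,
$$(2\pi/\lambda)^{q}\operatorname{tr}g(A/\lambda)\to\mu(X)\int g(|\xi|)\,d\xi,$$
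$$(2\pi/\lambda)^{q}\sup_{x,y}|g(A/\lambda)(x,y)|\to\sup_z\Big|\int g(|\xi|)e^{iz\cdot\xi}\,d\xi\Big|.$$

Suppose $\nu_n/n\to1$ along a subsequence. Let $P$ be the $n$th partial sum projection, which need not be orthogonal. It has norm at most $K$ on $C(X)$, independently of $n$. Let $\lambda$ be the frequency of $\phi_{\nu_n}$. By Weyl's law, $\mathcal N(\lambda)-n=o(\lambda^q)$.

Let $g$ vanish near 1, put $g_-=g1_{[0,1]}$, and let $k$ be the kernel of $g(A/\lambda)$. Since $\operatorname{Ran}P\subset\Pi_\lambda$,
$$|\operatorname{tr}(g_-(A/\lambda)P)|=|\operatorname{tr}(Pg(A/\lambda))|=\Big|\int (Pk(\cdot,y))(y)\,d\mu(y)\Big|\le K\mu(X)\sup|k|.$$
On $\Pi_\lambda$, the operator $g_-(A/\lambda)(1-P)$ has rank $o(\lambda^q)$ and is bounded in the supremum norm. Its trace is therefore $o(\lambda^q)$. In the limit,
$$\Big|\int_{|\xi|<1}g(|\xi|)\,d\xi\Big|\le K\sup_z\Big|\int g(|\xi|)e^{iz\cdot\xi}\,d\xi\Big|.$$

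Let $\chi\in C_c^\infty(-1/2,1/2)$ equal 1 near 0. For small $\delta>0$ put $u(t)=(\chi(t)-\chi(t/\delta))/t$ and $g(s)=s^{1-q}u(s-1)$. In polar coordinates, the left side equals $|S^{q-1}|\log(1/\delta)$, and the right side is at most $K|S^{q-1}|\|\hat u\|_\infty$. But $\hat u$ is the convolution of the sign function with a function whose $L^1$ norm is bounded independently of $\delta$. Letting $\delta\to0$ gives a contradiction. ∎

## 6. Proof of Theorem D

Inverse square roots destroy finite range. The next two lemmas replace them. Scalars are real in this section.

**Lemma 8.** *Let $T\ge c$ have finite range on $\ell^2(I)$. Then $T=Z^*Z$ for a finite-range $Z:\ell^2(I)\to\ell^2(I')$, where $I'$ consists of boundedly many copies of each site of $I$.*

*Proof.* Choose $C/\ell$-Lipschitz functions with $\sum\chi_k^2=1$, whose supports have diameter at most $4\ell$ and overlap bounded independently of $\ell$. Whenever $T_{ij}\ne0$,
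$$\gamma_{ij}:=\sum_k\chi_k(x_i)\chi_k(x_j)=1-\tfrac12\sum_k(\chi_k(x_i)-\chi_k(x_j))^2=1-O(\ell^{-2}).$$
Put $T'_{ij}=T_{ij}/\gamma_{ij}$ for these entries, and $T'_{ij}=0$ otherwise. Schur's test gives $\|T'-T\|=O(\ell^{-2})$, so $T'\ge0$ for large $\ell$. Since $T=\sum_k\chi_kT'\chi_k$, we may take $Zv=((\chi_kT'\chi_k)^{1/2}v)_k$. ∎

**Lemma 9 (finite-range orthogonalization).** *Let $\Sigma,\tilde\Sigma:\ell^2(I)\to L^2(X)$ have finite range, with $\tilde\Sigma^*\Sigma=1$. There is a bounded $M$ with the following property. If $J:\ell^2(I\times\{1,\dots,M\})\to L^2(X)$ is a finite-range isometry with $J^*\Sigma=J^*\tilde\Sigma=0$, then there is a strictly free space $\mathcal U$ with*
$$\operatorname{Ran}\Sigma\subset\mathcal U\subset\operatorname{Ran}\Sigma+\operatorname{Ran}\tilde\Sigma+\operatorname{Ran}J.$$
*Its sites are copies of sites of $I$.*

*Proof.* The operator $G=\Sigma^*\Sigma$ satisfies $G\ge2\varepsilon^2$ for a fixed $\varepsilon>0$. By Lemma 8, write $G-\varepsilon^2=Z^*Z$. Then
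$$\|\Sigma G^{-1}Z^*\|^2=\|ZG^{-1}Z^*\|=\|1-\varepsilon^2G^{-1}\|\le1-c.$$
Choose a polynomial $g$ so close to $1/t$ on a fixed interval containing the spectrum of $G$ that
$$Y_0=\big[\Sigma g(G)+\tilde\Sigma(1-Gg(G))\big]Z^*$$
satisfies $\|Y_0\|^2\le1-c/2$. This operator has finite range, and $\Sigma^*Y_0=Z^*$ exactly.

By Lemma 8 again, $1-Y_0^*Y_0=Z_1^*Z_1$, where $Z_1$ maps into some $\ell^2(I\times\{1,\dots,M\})$. This determines $M$.

Now $Y=Y_0+JZ_1$ is a finite-range isometry with $Y^*\Sigma=Z$. Put $Y_1=\varepsilon^{-1}(\Sigma-YZ)$. Then
$$Y^*Y_1=0,\qquad Y_1^*Y_1=\varepsilon^{-2}(G-Z^*Z)=1.$$
Take $\mathcal U=\operatorname{Ran}Y\oplus\operatorname{Ran}Y_1$. It contains the range of $\Sigma=YZ+\varepsilon Y_1$. ∎

We use the splines of [AH, §§3–5], with the exponent obtained in [HT, §6]. For each $\eta<1$ there are a small $\delta>0$, increasing $\delta^k$-separated sets $\mathcal X_k$, and functions $s^k_\alpha$ for $\alpha\in\mathcal X_k$, such that
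$$1_{B(\alpha,\delta^k/8)}\le s^k_\alpha\le1_{B(\alpha,8\delta^k)},\qquad\sum_\alpha s^k_\alpha=1,\qquad|s^k_\alpha(x)-s^k_\alpha(y)|\le C\big(d(x,y)/\delta^k\big)^\eta.$$
Their closed spans $S_k\subset L^2$ increase with $k$. The union of the $S_k$ is dense, and their intersection consists of the constants in $L^2$. On $B(\alpha,\delta^k/8)$ all the other splines of level $k$ vanish, so the normalized splines form a Riesz basis of $S_k$.

We shall find $n$, independent of $k$, and a strictly free space between $S_k$ and $S_{k+n}$. Rescale so that $k=0$. Fix $m\ge0$ with $8\delta^m\le1/16$, and let $n\ge m$.

**Step 1: separate the disconnected part.** Join two points if their distance is at most $16\delta^n$, and consider the components of the resulting graph. Each spline of level $n$ lives in one component. So $S_n$ is stable under restriction to unions of components.

Call a component *long* if its diameter exceeds $1/16$, and *short* otherwise. Let $I$ be the set of $\alpha\in\mathcal X_0$ for which $s^0_\alpha$ is nonzero somewhere on a long component. Let $X'$ be the union of the long components and of all components that meet some $B(\alpha,1/16)$ with $\alpha\in I$.

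A short component of the latter kind lies in $B(\alpha,1/8)$. Hence the level-0 splines with index outside $I$ vanish on $X'$. For $\alpha\in I$ put
$$\Sigma e_\alpha=V(\alpha,1)^{-1/2}1_{X'}s^0_\alpha,\qquad\tilde\Sigma e_\alpha=V(\alpha,1)^{1/2}\frac{s^m_\alpha}{\int s^m_\alpha\,d\mu}.$$
Then $\operatorname{Ran}\Sigma=1_{X'}S_0$ and $\tilde\Sigma^*\Sigma=1$. Both operators map into $1_{X'}S_n$ and have finite range, with constants independent of $n$. So the number $M$ of Lemma 9 is independent of $n$.

**Step 2: build the reservoir.** For $\alpha\in I$, a long component meets $B(\alpha,8)$. It contains a chain that starts in this ball and reaches distance $1/32$ from its starting point, in steps of at most $16\delta^n$. Thus, for large $n$, at least $c\delta^{-n}$ splines of level $n$ are supported in $X'\cap B(\alpha,10)$.

Treat the points $\alpha\in I$ in turn. In the span of these splines choose $M+1$ orthonormal functions, orthogonal to $S_m$ and to all functions chosen earlier. By doubling, this imposes at most $C(M+1)$ linear conditions, with $C$ independent of $n$. So the choice is possible once $n$ is fixed large enough. The chosen functions live in $X'$, so they are orthogonal to the ranges of $\Sigma$ and $\tilde\Sigma$.

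Use $M$ functions at each $\alpha$ in Lemma 9. This gives a strictly free space with $1_{X'}S_0\subset\mathcal U\subset1_{X'}S_n$. The remaining functions define a finite-range isometry $J':\ell^2(I)\to1_{X'}S_n\ominus\mathcal U$.

The projection onto $1_{X\setminus X'}S_n$ is a block operator, with one block for each short component outside $X'$. Hence
$$\mathcal V^{(0)}=\mathcal U\oplus1_{X\setminus X'}S_n$$
is strictly free, and $S_0\subset\mathcal V^{(0)}\subset S_n$.

**Step 3: the wavelets.** Undoing the rescaling gives spaces $S_k\subset\mathcal V^{(k)}\subset S_{k+n}$. Their basis functions have supports of diameter at most $C_1\delta^k$. Choose $n'\ge n$ with $C_1\delta^{n'}\le\delta^n$, and put $\mathcal V_j=\mathcal V^{(jn')}$ and $\kappa=\delta^{-n'}$. These spaces are nested, with the same union and intersection as the $S_k$.

Rescale again so that $j=0$. Each basis function of $\mathcal V_1$ lives in a single component $K$ of Step 1. Therefore $1_{X'}\mathcal V_1$ is strictly free, and
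$$\mathcal V_1\ominus\mathcal V_0=(1_{X'}\mathcal V_1\ominus\mathcal U)\ \oplus\bigoplus_{K\not\subset X'}(1_K\mathcal V_1\ominus1_KS_n).$$
The first summand is strictly free by Lemma 4, with reservoir $J'$. The remaining sum is strictly free by Lemma 2(c). So $\mathcal V_1\ominus\mathcal V_0$ has an orthonormal basis of functions $\psi$ with supports of bounded diameter.

Each such $\psi$ has an expansion $\sum c_\beta s^l_\beta$ with $l=n'+n$, and equals $c_\beta$ on $B(\beta,\delta^l/8)$. So only boundedly many coefficients are nonzero, and $|c_\beta|\le CV(\beta,1)^{-1/2}$. This gives the size and Hölder bounds. Finally, $\psi\perp S_0$ and $\sum_\alpha s^0_\alpha=1$, so $\int\psi\,d\mu=0$. ∎

The Lipschitz endpoint $\eta=1$, also asked for in [HT], is not settled here.
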